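\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\undu}{\underline{u}}
\newcommand{\ovu}{\overline{u}}

\title{A short proof of the sharp acceleration rate in non-local equations\\ with a weak Allee effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider monostable integro-differential equations whose kernel decays like $|z|^{-1-2s}$ and whose reaction vanishes like $u^\beta$. Bouin, Coville and Legendre showed that, when $(2s-1)(\beta-1)<1$, the level sets of front-like solutions move like $t^{\frac{\beta}{2s(\beta-1)}}$. We give a short and self-contained proof of both the lower and the upper bound. Instead of following the solution with an accelerating barrier, we fix the time of observation and use a profile that moves at constant speed, stretched according to that time. The same profile gives both bounds, and all values of $s>0$ are treated at once. No flattening estimate, heat kernel bound or existence theorem for travelling waves is needed.
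\end{abstract}

\section{Introduction}

This paper is about the rate of invasion in the Cauchy problem
\begin{equation}\label{eq:main}
\partial_t u=\D[u]+f(u)\quad\text{in }(0,+\infty)\times\R,\qquad u(0,\cdot)=u_0,
\end{equation}
where the unknown $u$ is a population density with values in $[0,1]$, and
\[
\D[\varphi](x):=\mathrm{P.V.}\int_\R[\varphi(y)-\varphi(x)]J(x-y)\,dy .
\]
We work under the assumptions of Bouin, Coville and Legendre \cite{BCL}. The first one allows for fractional Laplacians as well as for convolutions with integrable kernels.

\begin{hyp}\label{hyp:J}
The kernel $J$ is even and nonnegative. For some $s>0$, $\mathcal J_0,\mathcal J_1>0$ and $R_0\ge1$,
\[
\int_0^1z^2J(z)\,dz\le\mathcal J_1,\qquad
J(z)\le\frac{\mathcal J_0}{z^{1+2s}}\ \text{ for }z\ge1,\qquad
J(z)\ge\frac{\mathcal J_0^{-1}}{z^{1+2s}}\ \text{ for }z\ge R_0 .
\]
\end{hyp}

The second one expresses a weak Allee effect: the growth rate per capita is positive, but tends to zero with the density.

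\begin{hyp}\label{hyp:f}
The function $f\in C^1([0,1])$ is positive on $(0,1)$, with $f(0)=f(1)=0$ and $f'(1)<0$. For some $\beta>1$, the ratio $f(z)/z^\beta$ stays between two positive constants as $z\to0^+$.
\end{hyp}

The last one says that the population initially occupies a half-line. We write $C_{bu}$ for the space of bounded uniformly continuous functions on $\R$, and $C^2_{bu}$ for the space of functions $\varphi$ with $\varphi,\varphi',\varphi''\in C_{bu}$.

\begin{hyp}\label{hyp:u0}
One has $u_0\in C_{bu}$ and $a\mathbf 1_{(-\infty,b]}\le u_0\le\mathbf 1_{(-\infty,c]}$, where $0<a<1$ and $b<c$.
\end{hyp}

Solutions are understood in the mild sense, which is recalled in Section \ref{sec:prelim}. The invasion at height $\lambda\in(0,1)$ is located by
\[
x_\lambda(t):=\inf\{x\in\R:\ u(t,x)\le\lambda\}.
\]

\subsection*{Earlier works and known results}

For Fisher--KPP reactions, algebraically decaying kernels make the level sets move exponentially fast, as shown by Garnier \cite{Garnier} and by Cabr\'e and Roquejoffre \cite{CR}. An Allee effect slows the invasion down and may suppress the acceleration. Travelling fronts exist exactly when $(2s-1)(\beta-1)\ge1$. This is due to Gui and Huan \cite{GH} for the fractional Laplacian, and to Alfaro and Coville \cite{AC} for integrable kernels with $s>\frac12$. In the complementary range, an upper bound of order $t^{\frac{\beta}{2s(\beta-1)}}$ was proved in \cite{AC} for these integrable kernels, and by Coville, Gui and Zhao \cite{CGZ} for the fractional Laplacian.

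The matching lower bound was obtained by Zhang and Zlato\v s \cite{ZZ} for the fractional Laplacian, where they also treat localised data in any dimension, and in \cite{BCL} for general kernels. Both works construct accelerating subsolutions. In \cite{BCL}, the subsolution is checked in four regions of space, with separate proofs for $s<1$ and $s\ge1$. Placing it under the solution requires tail and flattening estimates (see also \cite{BCLflat}), together with an invasion property derived from bistable travelling fronts. For the upper bound, \cite{BCL} refers to an adaptation of \cite{AC,CGZ}. The approach has since been extended to logarithmic Allee effects \cite{BCZ}.

\subsection*{Statement of the main result}

Our purpose is to give a new proof of the main theorem of \cite{BCL}.

\begin{thm}\label{thm:main}
Let Hypotheses \ref{hyp:J}, \ref{hyp:f} and \ref{hyp:u0} hold, with
\begin{equation}\label{eq:range}
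(2s-1)(\beta-1)<1,\qquad\text{or equivalently}\qquad p:=\frac{\beta}{2s(\beta-1)}>1,
\end{equation}
and let $u$ solve \eqref{eq:main}. Then $x_\lambda(t)\asymp_\lambda t^p$ for every $\lambda\in(0,1)$. More precisely, there is $C_\lambda\in(0,1]$ such that, for all large $t$,
\[
u(t,x)>\lambda\quad\text{for }x\le C_\lambda t^p,
\qquad\qquad
u(t,x)<\lambda\quad\text{for }x\ge C_\lambda^{-1}t^p .
\]
\end{thm}

\subsection*{Comments on the strategy}

The exponent comes from the following heuristic balance. During a time $T$, the equation $n'=n^\beta$ raises a density $\eps=T^{-1/(\beta-1)}$ to order one. During the same time, long jumps from the invaded region deposit a density $TL^{-2s}$ at distance $L$. These two densities agree when $L=T^p$.

To prove a bound at a time of order $T$, it is enough to have a barrier that covers the distance $T^p$ at a \emph{constant} speed of order $\ell=T^{p-1}$. We take a fixed profile $\Phi$ whose tail is $y^{-1/(\beta-1)}$, and stretch it by the factor $\ell$. Lowering it by $\eps$ gives a subsolution, and raising it gradually by $\eps$ gives a supersolution.

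Two observations keep the proof short. First, the lowered profile is positive only on a half-line, so it fits under $u$ without any knowledge of the tail of $u$. Second, once the value of $\Phi$ is small enough, \emph{all} its centred second differences are nonnegative, whatever the length of the jump. Dispersal then produces no negative term to estimate, and the long jumps make up for the reaction lost by lowering the profile. Elsewhere the reaction is of order one, and stretching makes dispersal negligible.

\subsection*{Further comments and structure of the paper}

Several ingredients come from earlier work. The balance above, the use of convexity to discard short jumps, and the gain from jumps that start in the invaded region all appear in \cite{BCL}. Constant-speed supersolutions with algebraic tails are used in \cite[Section 3]{AC} in the regime without acceleration. Lemma \ref{lem:key} below is a relative of the estimate for algebraic tails in \cite[Section 4]{AC}, which itself follows \cite{MRS}. Stationary subsolutions supported on a half-line are built in \cite{ZZ}. Lowering the profile is akin to the cut-off of Brunet and Derrida \cite{BD}; for L\'evy flights, Brockmann and Hufnagel \cite{BH} observed that a cut-off yields a constant speed, which grows as the cut-off decreases. We do not use any result from these papers. We rely only on the basic properties of L\'evy semigroups recalled below.

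Section \ref{sec:prelim} contains the comparison principle and a first application. The profile is introduced and estimated in Section \ref{sec:profile}. The lower bound is proved in Section \ref{sec:lower} and the upper bound in Section \ref{sec:upper}.

\section{Comparison and preliminary estimates}\label{sec:prelim}

\subsection{About mild solutions}

By Hypothesis \ref{hyp:J}, $J(z)\,dz$ is a symmetric L\'evy measure. We use the following standard facts on the associated semigroup $(P_t)_{t\ge0}$ \cite[Theorems 8.1 and 31.5]{Sato}. Each $P_t$ is the convolution with a probability measure, and these measures converge weakly to the Dirac mass at $0$ as $t\to0$, so that $(P_t)$ is strongly continuous on $C_{bu}$. Moreover, for $\varphi\in C^2_{bu}$, one has $\D[\varphi]\in C_{bu}$ and
\begin{equation}\label{eq:gen}
P_t\varphi-\varphi=\int_0^tP_\tau\D[\varphi]\,d\tau .
\end{equation}
(The identity extends from compactly supported $\varphi$ by cut-off and dominated convergence.) A mild solution to \eqref{eq:main} is a function $u\in C([0,+\infty),C_{bu})$, with values in $[0,1]$, such that\footnote{In \cite{BCL}, it is also assumed that the jumps of length less than one generate a strongly continuous semigroup, and Duhamel's formula is written with that semigroup. This assumption holds by the above facts applied to $J\mathbf 1_{(-1,1)}$. The remaining jumps define a bounded operator on $C_{bu}$, so the two formulas have the same solutions.}
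\begin{equation}\label{eq:mild}
u(t)=P_tu_0+\int_0^tP_{t-\tau}f(u(\tau))\,d\tau .
\end{equation}

We need the comparison principle in a form that lets the barriers leave $[0,1]$. Let $\Lambda$ be the Lipschitz constant of $f$.

\begin{lem}\label{lem:comp}
Let $w\in C^1([t_0,t_1],C^2_{bu})$, where $0\le t_0<t_1$.
\begin{enumerate}
\item[(i)] If $w\le1$, $w(t_0)\le u(t_0)$, and $\partial_tw\le\D[w]+f(w)$ wherever $w>0$, then $w\le u$.
\item[(ii)] If $w\ge0$, $w(t_0)\ge u(t_0)$, and $\partial_tw\ge\D[w]+f(w)$ wherever $w<1$, then $w\ge u$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), set $v:=w-u$ and $g:=\partial_tw-\D[w]-f(u)$. For (ii), change the signs of $v$ and $g$. In both cases, $g\le\Lambda v$ wherever $v>0$. By \eqref{eq:gen}, \eqref{eq:mild} and strong continuity,
\[
v(t+\tau)=P_\tau\big[v(t)+\tau g(t)\big]+o(\tau)\quad\text{in }C_{bu},\text{ as }\tau\to0^+ .
\]
Suppose that $S(t):=\sup_xv(t,x)$ is positive, and let $\tau\|g(t)\|_\infty\le S(t)$. Then $v(t)+\tau g(t)$ is at most $(1+\Lambda\tau)S(t)$ where $v(t)>0$, and at most $S(t)$ elsewhere. Hence $S(t+\tau)\le(1+\Lambda\tau)S(t)+o(\tau)$. The continuous function $e^{-\Lambda t}S(t)$ is therefore nonincreasing on every interval where it is positive. Since $S(t_0)\le0$, we get $S\le0$.
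\end{proof}

\subsection{About the behaviour of $u$ at $-\infty$}

Let $\varphi\in C^2_{bu}$ and $\ell\ge1$. Since $J$ is even, $\D[\varphi(\cdot/\ell)](x)=\D_\ell[\varphi](x/\ell)$, where
\[
\D_\ell[\varphi](y):=\int_0^{+\infty}\Delta_{z/\ell}\varphi(y)\,J(z)\,dz,
\qquad
\Delta_h\varphi(y):=\varphi(y+h)+\varphi(y-h)-2\varphi(y).
\]
Dominated convergence shows that dispersal has little effect on a stretched function:
\begin{equation}\label{eq:small}
\|\D_\ell[\varphi]\|_\infty\le\int_0^{+\infty}\min\Big\{4\|\varphi\|_\infty,\ \frac{z^2}{\ell^2}\|\varphi''\|_\infty\Big\}J(z)\,dz\longrightarrow0
\quad\text{as }\ell\to+\infty .
\end{equation}
As a first consequence, the height $a$ in Hypothesis \ref{hyp:u0} can be raised.

\begin{prop}\label{prop:lift}
For every $\mu\in(0,1)$, there are $t_0>0$ and $x_0\in\R$ such that $u(t_0,\cdot)\ge\mu\mathbf 1_{(-\infty,x_0]}$.
\end{prop}

\begin{proof}
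The solution to $n'=f(n)$, $n(0)=a$, increases to $1$. Choose $t_0>0$ with $n(t_0)>\mu$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,+\infty)$, and set
\[
w(t,x):=n(t)-E(t,x),\qquad E(t,x):=e^{(\Lambda+1)t}\Big[\chi\Big(\frac{x-b}{\ell}\Big)+\|\D_\ell[\chi]\|_\infty\Big].
\]
Then $w\le1$, $w(0,\cdot)\le u_0$ and $|\D[w]|\le E$. Wherever $w>0$,
\[
\partial_tw=f(n)-(\Lambda+1)E\le f(w)-E\le f(w)+\D[w].
\]
Lemma \ref{lem:comp} gives $u(t_0,x)\ge n(t_0)-e^{(\Lambda+1)t_0}\|\D_\ell[\chi]\|_\infty$ for $x\le b-\ell$. By \eqref{eq:small}, this exceeds $\mu$ if $\ell$ is large.
\end{proof}

\section{Strategy for the construction of barriers}\label{sec:profile}

\subsection{Form of the profile and choice of scales}

Set $q:=\frac1{\beta-1}$, so that $q\beta=q+1=2sp$. We fix a smooth nonincreasing function $\Phi:\R\to(0,1]$ with
\[
\Phi(y)=1\quad\text{for }y\le0,\qquad\qquad\Phi(y)=y^{-q}\quad\text{for }y\ge2 .
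\]
On $[2,+\infty)$, it is convex and satisfies $-\Phi'=q\Phi^\beta$. Hence there is $C_0>0$ such that
\begin{equation}\label{eq:slope}
-\Phi'\le C_0\Phi^\beta\quad\text{on }\R .
\end{equation}
We also fix $y_0\ge\max\{4,R_0\}$ such that $3\Phi(y_0)\le\Phi(2)$. The barriers depend on a large parameter $T\ge y_0$ through
\begin{equation}\label{eq:scales}
\ell:=T^{p-1}\quad\text{and}\quad\eps:=\Phi(T)=T^{-q},
\qquad\text{which satisfy}\qquad
(\ell T)^{-2s}=\eps^\beta=\frac\eps T .
\end{equation}
As $T\to+\infty$, we have $\eps\to0$ and, by \eqref{eq:range}, $\ell\to+\infty$.

\subsection{Estimating $\D_\ell[\Phi](y)$ where $y\ge y_0$}

\begin{lem}\label{lem:key}
There are $\kappa,C_1>0$ such that, for all $\ell\ge1$ and $y\ge y_0$,
\[
\kappa\,(\ell y)^{-2s}\le\D_\ell[\Phi](y)\le C_1\big[\Phi^\beta(y)+(\ell y)^{-2s}\big].
\]
\end{lem}

\begin{proof}
If $0\le h\le y-2$, then $\Delta_h\Phi(y)\ge0$ by convexity. If $h>y-2$, then
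\[
\Delta_h\Phi(y)\ge\Phi(2)-2\Phi(y)\ge\Phi(y_0),
\]
because $\Phi$ is positive and nonincreasing. Keeping only the jumps $z\ge\ell y$, and noting that $\ell y\ge R_0$, we obtain
\[
\D_\ell[\Phi](y)\ge\Phi(y_0)\int_{\ell y}^{+\infty}J(z)\,dz\ge\frac{\Phi(y_0)}{2s\mathcal J_0}\,(\ell y)^{-2s}.
\]

For the other inequality, set $L:=\ell y/2\ge2$. For $0\le z\le L$, Taylor's formula on $[y/2,+\infty)$ gives
\[
\Delta_{z/\ell}\Phi(y)\le\frac{z^2}{\ell^2}\,\Phi''(y/2)=q(q+1)(y/2)^{-q}\,\frac{z^2}{L^2},
\]
while $\Delta_{z/\ell}\Phi(y)\le2$ for every $z$. Since $z^{1-2s}\le1+L^{1-2s}$ on $[1,L]$, Hypothesis \ref{hyp:J} yields
\[
\int_0^Lz^2J(z)\,dz\le(\mathcal J_0+\mathcal J_1)\big(L+L^{2-2s}\big).
\]
Therefore
\[
\D_\ell[\Phi](y)\le q(q+1)(\mathcal J_0+\mathcal J_1)\,(y/2)^{-q}\big(L^{-1}+L^{-2s}\big)+\frac{\mathcal J_0}{s}L^{-2s}.
\]
We conclude using $(y/2)^{-q}L^{-1}\le(y/2)^{-q-1}=2^{q+1}\Phi^\beta(y)$ and $(y/2)^{-q}\le1$.
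\end{proof}

\section{Proof of Theorem \ref{thm:main}: the lower bound}\label{sec:lower}

\subsection{The subsolution}

Fix $\mu\in(\lambda,1)$, and take $t_0$ and $x_0$ from Proposition \ref{prop:lift}. By Hypothesis \ref{hyp:f}, there is $m>0$ such that $f(\mu z)\ge\mu mz^\beta$ for all $z\in[0,1]$. The constants $\gamma:=2^{-\beta}\min\{\kappa,m\}$ and $\rho:=\gamma/C_0$ do not depend on $T$. Define
\[
\undu(t,x):=\mu\big[\Phi(y)-\eps\big],\qquad y:=\frac{x-x_0}{\ell}+T-\rho(t-t_0).
\]

\begin{prop}\label{prop:sub}
For all large $T$, one has $u\ge\undu$ on $[t_0,+\infty)\times\R$.
\end{prop}

\begin{proof}
We have $\undu\le\mu$, and $\undu>0$ exactly where $y<T$. In particular, $\undu(t_0,\cdot)\le\mu\mathbf 1_{(-\infty,x_0]}\le u(t_0,\cdot)$. By \eqref{eq:slope}, $\partial_t\undu\le\mu\gamma\Phi^\beta(y)$. To apply Lemma \ref{lem:comp}, it is thus enough to check that
\begin{equation}\label{eq:goal}
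\D_\ell[\Phi](y)+m\big[\Phi(y)-\eps\big]^\beta\ge\gamma\Phi^\beta(y)\qquad\text{for all }y<T .
\end{equation}

\paragraph*{The region $y_0\le y<T$.}
Lemma \ref{lem:key} and \eqref{eq:scales} give $\D_\ell[\Phi](y)\ge\kappa(\ell T)^{-2s}=\kappa\eps^\beta$. One of the two positive numbers $\eps$ and $\Phi(y)-\eps$ is at least $\Phi(y)/2$, so \eqref{eq:goal} follows from the choice of $\gamma$.

\paragraph*{The region $y<y_0$.}
Here $\Phi(y)\ge\Phi(y_0)>0$. By \eqref{eq:small}, the left-hand side of \eqref{eq:goal} divided by $\Phi^\beta(y)$ tends to $m$ as $T\to+\infty$, uniformly in this region. Since $m>\gamma$, \eqref{eq:goal} holds for large $T$.
\end{proof}

\subsection{Final argument}

Given a large time $t$, apply Proposition \ref{prop:sub} with $T:=\frac\rho2(t-t_0)$. At this time, $y\le0$ whenever $x\le x_0+\ell T=x_0+T^p$. Hence, for all large $t$,
\[
u(t,x)\ge\mu(1-T^{-q})>\lambda\qquad\text{for all }x\le x_0+\Big(\frac{\rho(t-t_0)}{2}\Big)^p .
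\]
This is the lower bound in Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:main}: the upper bound}\label{sec:upper}

\subsection{The supersolution}

By Hypothesis \ref{hyp:f}, there is $M>0$ such that $f(z)\le Mz^\beta$ on $[0,1]$. The constants
\[
A:=\frac1{\Phi(y_0)}\ge1\qquad\text{and}\qquad K:=\frac{2AC_1+M(2A)^\beta}{A\min\{1,q\}}
\]
do not depend on $T$. We now define
\[
\ovu(t,x):=A\big[\Phi(y)+K\eps^\beta t\big],\qquad y:=\frac{x-c}{\ell}-Kt .
\]

\begin{prop}\label{prop:super}
For all $T\ge y_0$, one has $u\le\ovu$ on $[0,T/K]\times\R$.
\end{prop}

\begin{proof}
We have $\ovu\ge0$ and $\ovu(0,\cdot)\ge\mathbf 1_{(-\infty,c]}\ge u_0$. Consider a point of $[0,T/K]\times\R$ where $\ovu<1$. There, $y>y_0$ by the choice of $A$. Since $\ell y=T^{p-1}y\ge\min\{y,T\}^p$ and $2sp=q\beta$,
\[
(\ell y)^{-2s}\le\Phi^\beta(y)+\eps^\beta .
\]
Moreover, $K\eps^\beta t\le\eps$ by \eqref{eq:scales}, so that $\ovu\le2A\max\{\Phi(y),\eps\}$. Using Lemma \ref{lem:key}, we find
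\[
\D[\ovu]+f(\ovu)\le\big(2AC_1+M(2A)^\beta\big)\big[\Phi^\beta(y)+\eps^\beta\big]
\le AK\big[q\Phi^\beta(y)+\eps^\beta\big]=\partial_t\ovu .
\]
The result follows from Lemma \ref{lem:comp}.
\end{proof}

\subsection{Conclusion}

Given a large time $t$, apply Proposition \ref{prop:super} with $T:=Kt$. At this time, $y\ge T$ whenever $x\ge c+2\ell T=c+2T^p$. Hence, for all large $t$,
\[
u(t,x)\le2A\eps=2A(Kt)^{-q}<\lambda\qquad\text{for all }x\ge c+2(Kt)^p .
\]
This completes the proof of Theorem \ref{thm:main}.\qed

\end{document}
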